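\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[bookmarks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\mineval}{mineval}
\DeclareMathOperator{\maxeval}{maxeval}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A Short Proof of Uniform Inference in\\ High-Dimensional Dynamic Panel Data Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kock and Tang showed that the desparsified Lasso is asymptotically gaussian in high-dimensional dynamic panels with weakly sparse fixed effects, and that its heteroskedasticity robust variance estimator is uniformly consistent. We give a short, self-contained proof of this theorem for the same estimator and the same penalty levels. One deterministic inequality covers both the panel Lasso and the nodewise regressions. The standard error is treated as the length of a vector of scores, so that no block of the covariance matrix has to be estimated entry by entry. The proof also yields the oracle inequalities and the honest confidence intervals of Kock and Tang. Its rate conditions are weaker than theirs, being linear in the number of parameters under test where theirs are quadratic.
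\end{abstract}

\section{Introduction}

Consider the dynamic panel data model
\begin{equation}\label{dgp}
y_{i,t}=\sum_{l=1}^{L}\alpha_l y_{i,t-l}+x_{i,t}'\beta+\eta_i+\varepsilon_{i,t},\qquad i=1,\dots,N,\quad t=1,\dots,T,
\end{equation}
in which the lags, the covariates and the fixed effects $\eta_i$ may together outnumber the observations. \citet{KT}, henceforth KT, showed how to test hypotheses on all three groups of parameters at once. Their main result, Theorem 2 of their paper, states that studentized linear combinations of a desparsified Lasso estimator are asymptotically standard normal. The combinations may involve a growing number of parameters, the errors may be conditionally heteroskedastic, and the dependence of the covariates over time is unrestricted.

Desparsification is due to \citet{ZZ}, \citet{GBRD} and \citet{JM}. \citet{CK} treat heteroskedastic cross sections and hypotheses of growing dimension. Among later contributions, \citet{CRS} study slope coefficients in short three-dimensional panels, \citet{ASW} study near-epoch dependent time series, and \citet{VO} study i.i.d.\ data with heavy tails. These settings do not contain that of KT, and the only proof of their theorem known to us is their own.

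That proof is long. It introduces a compatibility constant for panels, derives an oracle inequality from a quadratic inequality in two variables, and then obtains a second oracle inequality for the nodewise regressions. The variance estimator is split into three blocks and handled through eight comparisons, which call for concentration bounds on products of up to six subgaussian variables. The blocks are visited once more for the central limit theorem.

Our proof rests on four observations.
\begin{enumerate}
\item After rescaling, the panel Lasso is an ordinary Lasso. A single inequality therefore serves for it and for the nodewise regressions.
\item The nodewise residual variance is controlled by evaluating one bilinear form in two ways.
\item The standard error is the Euclidean norm of the vector of estimated scores. The triangle inequality compares it with the norm of the true scores in one line.
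\item The concentration of the latter norm follows from one symmetrization. It is also the condition that the martingale central limit theorem requires, so it is proved only once.
\end{enumerate}
Beyond elementary probability we use a moment inequality and a central limit theorem for martingales, both stated in Appendix B. No result on the Lasso is quoted.

The devices themselves have precedents. Lemma \ref{lem:lasso} below is a version of the weak sparsity argument of \citet{NRWY}, with the capped $\ell_1$ measure of sparsity used by \citet{ZZ} and the entrywise perturbation of the Gram matrix of \citet{GB}. The second observation is close to an argument of \citet{CLL}. Comparing estimated and true scores in empirical $L_2$ norm is familiar from \citet{DML}, and our symmetrization is a scalar form of that of \citet{Rud}. The estimator, its basic expansion and the use of a martingale limit theorem are taken from KT. Our contribution is to show that these devices can replace the blockwise analysis, with no loss of generality and under weaker rate conditions.

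Section \ref{sec:model} sets up the model and states the oracle inequalities. Section \ref{sec:inference} states the main theorem and checks that it contains that of KT. Section \ref{sec:honest} treats confidence intervals and Section \ref{sec:conclusion} concludes. The proofs are in Appendix A.

\section{The Model}\label{sec:model}

\subsection{Notation}

For a vector $x$, we write $\|x\|$, $\|x\|_1$ and $\|x\|_0$ for its Euclidean norm, its $\ell_1$ norm and its number of non-zero entries. For vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute entry. An index set used as a subscript selects a subvector or a principal submatrix, and the subscript $-j$ deletes index $j$. The $j$th unit vector is $e_j$, and $\circ$ is the entrywise product. For a random variable, $\|Y\|_{L_q}=(\E|Y|^q)^{1/q}$.

Limits are taken as $N\to\infty$. The distribution of the data and all dimensions may depend on $N$. The relation $\lesssim$ hides constants that do not depend on $N$, and $\asymp$ means that it holds in both directions.

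Let $z_{i,t}=(y_{i,t-1},\dots,y_{i,t-L},x_{i,t}')'\in\R^p$, with $p\ge2$, and $\alpha=(\alpha_1,\dots,\alpha_L,\beta')'$. Stack the observations in the lexicographic order of $(i,t)$. Then \eqref{dgp} becomes
\[
y=Z\alpha+D\eta+\varepsilon=\Pi\gamma+\varepsilon,\qquad \Pi=(Z,D),\quad \gamma=(\alpha',\eta')',
\]
where $D$ is the matrix of individual dummies. Put
\[
S=\diag(\sqrt{NT}\,I_p,\sqrt T\,I_N),\qquad W=\Pi S^{-1},\qquad \ell=\log(p\vee N\vee T).
\]
The rows of $W$ are $w_{i,t}'=(z_{i,t}'/\sqrt{NT},\,e_i'/\sqrt T)$. With $\hat\Psi_Z=Z'Z/(NT)$ and $\Psi_Z=\E\hat\Psi_Z$, define
\[
\Psi_N=W'W=\begin{pmatrix}\hat\Psi_Z&\frac{Z'D}{T\sqrt N}\\[2pt] \frac{D'Z}{T\sqrt N}&I_N\end{pmatrix},
\qquad
\Psi=\begin{pmatrix}\Psi_Z&0\\0&I_N\end{pmatrix}.
\]

\subsection{Weak Sparsity and the Panel Lasso}

For $s_1\ge1$, $0<\nu<1$ and $E>0$, the parameter lies in
\[
\F=\Big\{\gamma:\ \|\alpha\|_0\le s_1,\ \sum_{i=1}^N|\eta_i|^\nu\le E\Big\}.
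\]
The panel Lasso $\hat\gamma=(\hat\alpha',\hat\eta')'$ is any minimizer of
\begin{equation}\label{objective}
\|y-\Pi\gamma\|^2+2\lambda_N\|\alpha\|_1+2\frac{\lambda_N}{\sqrt N}\|\eta\|_1,
\qquad \lambda_N=\sqrt{4MNT(\log(p\vee N))^3},
\end{equation}
where $M>0$ is a constant. Set $\mu=\lambda_N/\sqrt{NT}$. The objective equals $\|y-WS\gamma\|^2+2\mu\|S\gamma\|_1$, so $S\hat\gamma$ is an ordinary Lasso estimator with design $W$. Since $1\wedge x\le x^\nu$ for $x\ge0$, every $\gamma\in\F$ satisfies
\begin{equation}\label{sdef}
\sum_{k=1}^{p+N}\Big(1\wedge\frac{|(S\gamma)_k|}{\mu}\Big)\le s:=s_1+E\Big(\frac{\lambda_N}{\sqrt N\,T}\Big)^{-\nu}.
\end{equation}

When a random bound is asserted for all $\gamma\in\F$ at once, $(Z,\varepsilon)$ is held fixed and $y=\Pi\gamma+\varepsilon$. This is the sense in which the arguments of KT give such bounds. In a dynamic model the law of $Z$ also changes with $\gamma$, and Theorem \ref{thm:honest} provides uniformity over these laws.

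\subsection{Assumptions}

We number the assumptions and theorems as KT do.

\begin{assumption}\label{a1}
The vectors $(y_{i,1-L},\dots,y_{i,0},x_{i,1}',\dots,x_{i,T}',\varepsilon_{i,1},\dots,\varepsilon_{i,T})$ are independent over $i$, and
\[
\E[\varepsilon_{i,t}\mid y_{i,t-1},\dots,y_{i,1-L},x_{i,t},\dots,x_{i,1}]=0\quad\text{for all }i,t.
\]
\end{assumption}

KT leave the initial values implicit in this assumption, but their proofs use independence of the $z_{i,t}$ over $i$. The vector $z_{i,t}$ and the earlier regressors and errors of individual $i$ are functions of the conditioning variables above. Hence the $w_{i,t}\varepsilon_{i,t}$, in lexicographic order, are martingale differences.

Let $\kappa$ be the largest number in $[0,1]$ such that $d'\Psi_Zd\ge\kappa\|d_R\|^2$ for all $d\in\R^p$ and all sets $R$ with $|R|\le s_1$. This is the constant $\kappa_2^2$ of KT.

\begin{assumption}\label{a2}
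$\kappa$ is bounded away from zero.
\end{assumption}

\begin{assumption}\label{a3}
The errors $\varepsilon_{i,t}$ and the entries of the $z_{i,t}$ are uniformly subgaussian: for some constants $K,c>0$, each such variable $Y$ satisfies $\Prob(|Y|\ge x)\le Ke^{-cx^2}$ for all $x\ge0$.
\end{assumption}

\subsection{The Oracle Inequalities}

\begin{thm}\label{thm:oracle}
Under Assumptions \ref{a1}--\ref{a3} there are a constant $B>0$, not depending on $M$, and an event of probability at least
\[
1-8(p+N)(p\vee N)^{-BM^{1/3}}-8(p^2+pN)\exp\big(-B(N/s^2)^{1/3}\big)
\]
on which, for all $\gamma\in\F$,
\[
\|\Pi(\hat\gamma-\gamma)\|^2\le\frac{24\lambda_N^2s}{\kappa NT},
\qquad
\|\hat\alpha-\alpha\|_1+\frac{1}{\sqrt N}\|\hat\eta-\eta\|_1\le\frac{48\lambda_Ns}{\kappa NT}.
\]
\end{thm}

Inserting the definition of $s$ gives the three inequalities in Theorem 1 of KT, with $24$ or $48$ in place of their constant $120$.

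\section{Inference}\label{sec:inference}

\subsection{The Desparsified Lasso Estimator $\tilde\gamma$}

Given a matrix $\hat\Theta$, let
\[
\hat\varepsilon=y-\Pi\hat\gamma,\qquad \tilde\gamma=\hat\gamma+S^{-1}\hat\Theta W'\hat\varepsilon .
\]
By the first order conditions for \eqref{objective}, this is the estimator of KT. Write $u=S(\hat\gamma-\gamma)$, so that $\hat\varepsilon=\varepsilon-Wu$. For a unit vector $\rho$ and $\hat v=\hat\Theta'\rho$ we obtain
\begin{equation}\label{expansion}
\rho'S(\tilde\gamma-\gamma)=\hat v'W'\varepsilon-(\Psi_N\hat v-\rho)'u .
\end{equation}

The parameters of interest are indexed by a non-empty deterministic set $H=H_1\cup(p+H_2)$, where $H_1\subseteq\{1,\dots,p\}$ has $h_1$ elements and $H_2\subseteq\{1,\dots,N\}$ has $h_2$ elements. We put $h=h_1+h_2$. Throughout, $\rho=(\rho_1',\rho_2')'\in\R^p\times\R^N$ is a deterministic unit vector supported in $H$, and other vectors in $\R^{p+N}$ are partitioned in the same way.

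\subsection{Construction of $\hat\Theta$}

Let $z_j$ be the $j$th column of $Z$ and $\lambda_{node}=\sqrt{16M(\log p)^3/N}$. The nodewise regressions are
\[
\hat\phi_j\in\argmin_{d\in\R^{p-1}}\Big\{\frac{\|z_j-Z_{-j}d\|^2}{NT}+2\lambda_{node}\|d\|_1\Big\},
\qquad
\hat\tau_j^2=\frac{\|z_j-Z_{-j}\hat\phi_j\|^2}{NT}+\lambda_{node}\|\hat\phi_j\|_1 .
\]
Let $\hat C_j\in\R^p$ have $j$th entry $1$ and remaining entries $-\hat\phi_j$. The matrix $\hat\Theta_Z$ has $j$th row $\hat\Theta_{Z,j}'=\hat C_j'/\hat\tau_j^2$, and $\hat\Theta=\diag(\hat\Theta_Z,I_N)$.

The first order conditions say that $(\hat\Psi_Z\hat C_j)_{-j}$ is $\lambda_{node}$ times a subgradient of $\|\cdot\|_1$ at $\hat\phi_j$. Consequently $\hat C_j'\hat\Psi_Z\hat C_j=(\hat\Psi_Z\hat C_j)_j-\lambda_{node}\|\hat\phi_j\|_1$, that is, $(\hat\Psi_Z\hat C_j)_j=\hat\tau_j^2$. Thus
\begin{equation}\label{kkt}
\hat\Psi_Z\hat C_j=\hat\tau_j^2e_j+\hat r_j,\qquad \|\hat r_j\|_\infty\le\lambda_{node}.
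\end{equation}

\subsection{Asymptotic Properties of the Approximate Inverse}

Let $\Theta=\Psi^{-1}$ and let $\Theta_{Z,j}$ be the $j$th column of $\Psi_Z^{-1}$. Define
\[
\tau_j^2=1/(\Psi_Z^{-1})_{jj},\qquad C_j=\tau_j^2\Theta_{Z,j},\qquad \phi_j=-(C_j)_{-j},\qquad \zeta_{j,i,t}=z_{i,t}'C_j .
\]
Then $\phi_j$ and $\zeta_{j,i,t}$ are the coefficients and errors of the $j$th population nodewise regression. As $\Psi_ZC_j=\tau_j^2e_j$, the counterpart of \eqref{kkt} is
\begin{equation}\label{popkkt}
\hat\Psi_ZC_j=\tau_j^2e_j+r_j,\qquad r_j:=(\hat\Psi_Z-\Psi_Z)C_j .
\end{equation}
Fix $0<\vartheta<1$ and let $\bar G$ be a bound on $\sum_k|\phi_{j,k}|^\vartheta$ for $j\in H_1$. In analogy with \eqref{sdef},
\begin{equation}\label{gdef}
\sum_k\Big(1\wedge\frac{|\phi_{j,k}|}{\lambda_{node}}\Big)\le g:=1+\bar G\lambda_{node}^{-\vartheta},\qquad j\in H_1 .
\end{equation}

\begin{assumption}\label{a4}
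(a) The eigenvalues of $\Psi_Z$ are bounded away from zero and infinity. (b) The $\zeta_{j,i,t}$, $j\in H_1$, are uniformly subgaussian.
\end{assumption}

Part (a) implies Assumption \ref{a2}. From now on, as in KT, $M$ is sufficiently large. Any fixed $M$ with $BM^{1/3}>2$ will do, where $B$ is the smaller of the constants in Theorem \ref{thm:oracle} and Lemma \ref{lem:tails}.

\begin{lemma}\label{lem:node}
Let Assumptions \ref{a1}, \ref{a3} and \ref{a4} hold, with $h_1\ge1$ and $g^2\ell^3/N\to0$. Then $\max_{j\in H_1}\|\Theta_{Z,j}\|_1\lesssim\sqrt g$ and
\[
\max_{j\in H_1}\|\hat\Theta_{Z,j}-\Theta_{Z,j}\|_1=O_p(g\lambda_{node}),
\qquad
\max_{j\in H_1}\|\hat\Psi_Z\hat\Theta_{Z,j}-e_j\|_\infty=O_p(\lambda_{node}).
\]
\end{lemma}

\subsection{The Asymptotic Distribution of $\tilde\gamma$}

The covariance matrix of $W'\varepsilon$ and its estimator are
\[
\Sigma=\sum_{i,t}\E[\varepsilon_{i,t}^2w_{i,t}w_{i,t}'],\qquad
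\hat\Sigma=\sum_{i,t}\hat\varepsilon_{i,t}^2w_{i,t}w_{i,t}' .
\]
KT denote them by $\Sigma_{\Pi\varepsilon}$ and $\hat\Sigma_{\Pi\varepsilon}$. Let $\Sigma_1$ be the upper left $p\times p$ block of $\Sigma$, and put
\[
\sigma_\rho^2=\rho'\Theta\Sigma\Theta'\rho,\qquad \hat\sigma_\rho^2=\rho'\hat\Theta\hat\Sigma\hat\Theta'\rho .
\]

\begin{assumption}\label{a5}
\leavevmode
\begin{enumerate}[(a)]
\item $h_1g^2\ell^6/N\to0$.
\item $1\{h_2\ne0\}\,s\ell^3/T\to0$.
\item $\big(h_1(g+\ell^2)+h_2\big)s^2\ell^4/N\to0$.
\item $\mineval(\Sigma)$ is bounded away from zero and $\maxeval(\Sigma_1)$ is bounded.
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm:main}
Let Assumptions \ref{a1}, \ref{a3}, \ref{a4} and \ref{a5} hold, and let $\varepsilon_{i,1},\dots,\varepsilon_{i,T}$ be independent for each $i\in H_2$. Then, for every sequence of unit vectors $\rho$ supported in $H$,
\begin{gather}
\frac{\rho'S(\tilde\gamma-\gamma)}{\hat\sigma_\rho}\xrightarrow{d}N(0,1),\label{clt}\\
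\sup_{\gamma\in\F}|\hat\sigma_\rho^2-\sigma_\rho^2|=o_p(1).\label{varcons}
\end{gather}
If $h$ is fixed, then also
\begin{equation}\label{chi}
[S_H(\tilde\gamma_H-\gamma_H)]'\big[(\hat\Theta\hat\Sigma\hat\Theta')_H\big]^{-1}[S_H(\tilde\gamma_H-\gamma_H)]\xrightarrow{d}\chi^2_h .
\end{equation}
\end{thm}

The conclusions are those of Theorem 2 of KT, and the hypotheses follow from theirs. Only Assumption \ref{a5}(a)--(c) needs checking. Write $g_0=g-1$. Up to constant factors, Assumption 5 of KT includes
\begin{gather*}
\frac{(h_1\vee h_21\{h_1\ne0\})^2g_0^2\ell^7}{N}\to0,\qquad
\frac{(h_1^2g_0^2\vee Nh_2^2)\,s\ell^5}{NT}\to0,\\
\frac{(h_1\vee h_2)\big[(g_0\vee\ell^2)1\{h_1\ne0\}\vee1\{h_2\ne0\}\big]s^2\ell^4}{N}\to0 .
\end{gather*}
The second of these gives (b) and the third gives (c). Since $s\ge1$, (c) gives $h_1\ell^6/N\to0$. Together with the first condition and $h_1g^2\le2h_1+2h_1^2g_0^2$, this gives (a).

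Our conditions are strictly weaker. For example, if $s$ and $g$ are bounded and $T/\ell^3\to\infty$, they allow any $h=o(N/\ell^6)$. The conditions of KT force $h_2=o(\sqrt T)$ and, when $g_0\gtrsim1$, also $h_1=o(\sqrt N)$.

\section{Honest Confidence Intervals}\label{sec:honest}

Let $\mathcal P_N$ be any family of data generating processes with $\gamma\in\F$ that satisfy the hypotheses of Theorem \ref{thm:main} with common dimensions, constants and bound $\bar G$. For $k\in H$ and $0<\delta<1$, let $\mathcal I_k$ be the interval with end points
\[
\tilde\gamma_k\pm\Phi^{-1}(1-\delta/2)\,\hat\sigma_{e_k}/S_{kk},
\]
where $\Phi$ is the standard normal distribution function.

\begin{thm}\label{thm:honest}
For every sequence of unit vectors $\rho$ supported in $H$ and of indices $k\in H$,
\begin{gather}
\sup_{\Prob\in\mathcal P_N}\sup_{x\in\R}\Big|\Prob\Big(\frac{\rho'S(\tilde\gamma-\gamma)}{\hat\sigma_\rho}\le x\Big)-\Phi(x)\Big|\to0,\label{unif}\\
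\sup_{\Prob\in\mathcal P_N}\big|\Prob(\gamma_k\in\mathcal I_k)-(1-\delta)\big|\to0.\label{cover}
\end{gather}
Uniformly over $\mathcal P_N$, the supremum over $\gamma\in\F$ of the length of $\mathcal I_k$ is $O_p(1/\sqrt{NT})$ for an entry of $\alpha$ and $O_p(1/\sqrt T)$ for an entry of $\eta$.
\end{thm}

This is Theorem 3 of KT. Their statement does not repeat the condition that the errors be independent over time, although their proof relies on it through their Theorem 2. We need the condition only when $h_2\ne0$, and in that case it cannot simply be deleted.\footnote{Take one lag, one covariate, $T=N$ even, $\gamma=0$, $y_{i,0}=0$, $s_1=E=1$, $\nu=1/2$ and $H=\{p+1\}$. Let all $x_{i,t}$ and $\varepsilon_{i,t}$ be independent random signs, except that $\varepsilon_{1,t}$ is set to zero for $t>T/2$ whenever $\sum_{t\le T/2}\varepsilon_{1,t}<0$. All other hypotheses hold, including the rate conditions of KT. Equation \eqref{linear} below does not use independence over time. It gives $\sqrt T(\tilde\eta_1-\eta_1)\xrightarrow{d}(G_1+G_21\{G_1>0\})/\sqrt2$ with $G_1,G_2$ independent standard normal. This limit is negative with probability $5/8$, so \eqref{unif} fails at $x=0$.}

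\section{Conclusion}\label{sec:conclusion}

The panel structure matters at two points of the argument: in a tail bound for the entries of the score and the Gram matrix, and in a law of large numbers for the squared scores. The remaining steps are deterministic inequalities. Avoiding entrywise estimation of the covariance matrix shortens the proof, and it also removes the quadratic dependence of the rate conditions on the size of the hypothesis.

\section{Appendix A}

\subsection{Proof of Theorem \ref{thm:oracle}}

\begin{lemma}\label{lem:lasso}
Let $Y=Xb+\epsilon$, and let $\hat b$ minimize $d\mapsto\|Y-Xd\|^2+2\lambda\|d\|_1$, where $\lambda>0$. Let $J=\{k:|b_k|>\lambda\}$ and let $m>0$ satisfy $m\ge\sum_k(1\wedge|b_k|/\lambda)$. Suppose that, for a matrix $\Gamma$ and some $0<\kappa\le1$,
\[
d'\Gamma d\ge\kappa\|d_J\|^2\ \text{ for all }d,\qquad
\|X'X-\Gamma\|_\infty\le\frac{\kappa}{64m},\qquad
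\|X'\epsilon\|_\infty\le\frac\lambda2 .
\]
Then $\|X(\hat b-b)\|^2\le24\lambda^2m/\kappa$ and $\|\hat b-b\|_1\le48\lambda m/\kappa$.
\end{lemma}

\begin{proof}
Put $d=\hat b-b$ and $R=\|d_J\|+\lambda\sqrt m$. The first order conditions read $X'Xd=X'\epsilon-\lambda\omega$, where $\|\omega\|_\infty\le1$ and $\omega'\hat b=\|\hat b\|_1$. Multiplying by $d'$ gives
\[
\|Xd\|^2\le\tfrac\lambda2\|d\|_1+\lambda(\|b\|_1-\|\hat b\|_1).
\]
Now $|b_k|-|\hat b_k|\le2(|b_k|\wedge|d_k|)-|d_k|$, while $|J|\le m$ and $\|b_{J^c}\|_1\le\lambda m$. Therefore
\begin{equation}\label{basic}
\|Xd\|^2+\tfrac\lambda2\|d\|_1\le2\lambda(\|d_J\|_1+\|b_{J^c}\|_1)\le2\lambda\sqrt m\,R .
\end{equation}
In particular $\|d\|_1^2\le16mR^2$, so
\[
\kappa\|d_J\|^2\le\|Xd\|^2+\frac{\kappa}{64m}\|d\|_1^2\le2\lambda\sqrt m\,R+\frac\kappa4R^2 .
\]
Since $\kappa\lambda^2m\le\lambda\sqrt m\,R$, we get $\kappa R^2\le2\kappa\|d_J\|^2+2\kappa\lambda^2m\le6\lambda\sqrt m\,R+\kappa R^2/2$. Hence $R\le12\lambda\sqrt m/\kappa$. Insert this in \eqref{basic}.
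\end{proof}

\begin{lemma}\label{lem:tails}
Under Assumptions \ref{a1} and \ref{a3} there is a constant $B>0$ such that every entry $Y$ of $W'\varepsilon$ and of $\sqrt N(\Psi_N-\Psi)$ satisfies
\[
\Prob(|Y|>x)\le8\exp(-Bx^{2/3}),\qquad x>0 .
\]
Under Assumption \ref{a4} the same holds for the entries of $\sqrt N\,r_j$, $j\in H_1$. Moreover, $U:=\|Z\|_\infty\vee\|\varepsilon\|_\infty$ satisfies $\E U^4\lesssim\ell^2$.
\end{lemma}

\begin{proof}
Let $q\ge2$. The subgaussian variables have $L_q$ norm $\lesssim\sqrt q$. A product of two of them therefore has $L_q$ norm $\lesssim q$, and by Minkowski's inequality so does a centered time average of such products.

An entry of an off-diagonal block of $\sqrt N(\Psi_N-\Psi)$ is a time average of $z_{i,t,l}$ and has $L_q$ norm $\lesssim\sqrt q$. The lower right block is zero. Every other $Y$ has the form $n^{-1/2}\sum_{k\le n}d_k$ with martingale differences $d_k$ and $\|d_k\|_{L_q}\lesssim q$. For $W'\varepsilon$ the $d_k$ are the $z_{i,t,l}\varepsilon_{i,t}$ or the $\varepsilon_{i,t}$. For $\sqrt N(\hat\Psi_Z-\Psi_Z)$ and $\sqrt N\,r_j$ they are the $N$ independent centered time averages of $z_{i,t,l}z_{i,t,l'}$ or of $z_{i,t,l}\zeta_{j,i,t}$.

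By Proposition \ref{prop:rio}, in all cases $\|Y\|_{L_q}\le Aq^{3/2}$ for a constant $A$. Take $q=(x/(eA))^{2/3}$. If $q\ge2$, Markov's inequality gives $\Prob(|Y|>x)\le e^{-q}$. If $q<2$, then $8e^{-q}>1$ and there is nothing to prove.

Finally, $U$ is a maximum of $n=NT(p+1)$ subgaussian variables. With $q=4\vee\log n$ we have $\|U\|_{L_4}\le\|U\|_{L_q}\lesssim n^{1/q}\sqrt q\lesssim\sqrt\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Let
\[
\mathcal E=\big\{\|W'\varepsilon\|_\infty\le\mu/2,\ \ \|\Psi_N-\Psi\|_\infty\le\kappa/(64s)\big\}.
\]
We have $\mu/2=\sqrt M(\log(p\vee N))^{3/2}$, and the symmetric matrix $\Psi_N-\Psi$ is determined by $p^2+pN$ of its entries. Lemma \ref{lem:tails} and a union bound give the stated probability, after decreasing $B$ to absorb $\kappa/64$.

On $\mathcal E$, apply Lemma \ref{lem:lasso} with $X=W$, $b=S\gamma$, $\lambda=\mu$, $m=s$ and $\Gamma=\Psi$. The condition on $m$ is \eqref{sdef}. The condition on $\Gamma$ holds because $J$ contains at most $s_1$ of the first $p$ indices. Thus, for all $\gamma\in\F$,
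\begin{equation}\label{ubounds}
\|Wu\|^2\le24\mu^2s/\kappa,\qquad \|u\|_1\le48\mu s/\kappa .
\end{equation}
These are the two inequalities of the theorem.
\end{proof}

\subsection{Proof of Lemma \ref{lem:node}}

\begin{proof}
Write $\lambda=\lambda_{node}$ and note that $g\lambda\to0$. All bounds below are uniform over $j\in H_1$. Assumption \ref{a4}(a) gives $\tau_j^2\asymp1$ and $\|C_j\|\lesssim1$. By \eqref{gdef}, at most $g$ entries of $\phi_j$ exceed $\lambda$ in absolute value, and the others have $\ell_1$ norm at most $g\lambda$. Hence
\[
\|C_j\|_1\le1+\sqrt g\,\|C_j\|+g\lambda\lesssim\sqrt g,
\]
which proves the first claim. By Lemma \ref{lem:tails} and union bounds,
\[
g\|\hat\Psi_Z-\Psi_Z\|_\infty=O_p\big(g\sqrt{\ell^3/N}\big)=o_p(1),\qquad
\Prob\Big(\max_{j\in H_1}\|r_j\|_\infty>\frac{x\lambda}2\Big)\le8p^{2-BM^{1/3}x^{2/3}} .
\]
In particular $\|r_j\|_\infty=O_p(\lambda)$.

We claim that $\|\hat C_j-C_j\|_1=O_p(g\lambda)$. Passing to subsequences, we may assume that $p\to\infty$ or that $p$ is constant.
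\begin{itemize}
\item If $p\to\infty$, apply Lemma \ref{lem:lasso} with $Y=z_j/\sqrt{NT}$, $X=Z_{-j}/\sqrt{NT}$, $b=\phi_j$, $m=g$, $\Gamma=(\Psi_Z)_{-j}$ and the constant $1\wedge\mineval(\Psi_Z)$. Here $X'\epsilon=(r_j)_{-j}$. By the last display with $x=1$, the hypotheses hold for all $j\in H_1$ with probability tending to one.
\item If $p$ is constant, $\mineval(\hat\Psi_Z)$ is bounded away from zero with probability tending to one. Subtracting \eqref{kkt} from \eqref{popkkt} gives $(\hat\Psi_Z)_{-j}(\hat\phi_j-\phi_j)=(r_j-\hat r_j)_{-j}=O_p(\lambda)$, and the claim follows.
\end{itemize}

Next, evaluate $C_j'\hat\Psi_Z\hat C_j$ once by \eqref{kkt} and once by \eqref{popkkt}. Both $C_j$ and $\hat C_j$ have $j$th entry $1$, so
\[
\hat\tau_j^2+C_j'\hat r_j=\tau_j^2+\hat C_j'r_j .
\]
Since $\|C_j\|_1+\|\hat C_j\|_1=O_p(\sqrt g)$, this gives $|\hat\tau_j^2-\tau_j^2|=O_p(\lambda\sqrt g)=o_p(1)$, and so $\hat\tau_j^{-2}=O_p(1)$. The remaining claims now follow from
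\[
\hat\Theta_{Z,j}-\Theta_{Z,j}=\hat\tau_j^{-2}(\hat C_j-C_j)+(\hat\tau_j^{-2}-\tau_j^{-2})C_j,
\qquad
\hat\Psi_Z\hat\Theta_{Z,j}-e_j=\hat\tau_j^{-2}\hat r_j .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Assumption \ref{a5}(c) implies $s^2\ell^4/N\to0$, so $\Prob(\mathcal E)\to1$. By \eqref{ubounds} and Lemma \ref{lem:tails}, uniformly over $\gamma\in\F$,
\begin{equation}\label{inputs1}
\|W'\varepsilon\|_\infty=O_p(\ell^{3/2}),\quad \|u\|_1=O_p(s\ell^{3/2}),\quad \|Wu\|^2=O_p(s\ell^3),\quad U^2=O_p(\ell).
\end{equation}
Let $v=\Theta'\rho$ and $\hat v=\hat\Theta'\rho$. Then $v_2=\hat v_2=\rho_2$, while $v_1=\sum_{j\in H_1}\rho_{1j}\Theta_{Z,j}$ and likewise for $\hat v_1$. As $\|\rho_1\|_1\le\sqrt{h_1}$, Lemma \ref{lem:node} and Assumption \ref{a5}(a) give
\begin{equation}\label{inputs2}
\begin{gathered}
\|v_1\|_1\lesssim\sqrt{h_1g},\qquad \|\hat v_1\|_1=O_p(\sqrt{h_1g}),\qquad
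\|\hat\Psi_Z\hat v_1-\rho_1\|_\infty=O_p\big(\sqrt{h_1\ell^3/N}\big),\\
\|\hat v-v\|_1=O_p\big(g\sqrt{h_1\ell^3/N}\big)=o_p(\ell^{-3/2}).
\end{gathered}
\end{equation}
When $h_1=0$ the left sides all vanish. Define the vector of scores
\[
\xi=(Wv)\circ\varepsilon,\qquad\text{that is,}\qquad \xi_{i,t}=w_{i,t}'v\,\varepsilon_{i,t}.
\]

\medskip\noindent\emph{Step 1: the numerator is the sum of the scores.}
The off-diagonal blocks of $\Psi_N$ have entries bounded by $U/\sqrt N$, and $\|\rho_2\|_1\le\sqrt{h_2}$. Hence
\[
\|\Psi_N\hat v-\rho\|_\infty\le\|\hat\Psi_Z\hat v_1-\rho_1\|_\infty+\frac{U\|\hat v\|_1}{\sqrt N}
=O_p\bigg(\sqrt{\frac{(h_1(g+\ell^2)+h_2)\,\ell}{N}}\bigg).
\]
By Assumption \ref{a5}(c), the product of this with $\|u\|_1$ is $o_p(1)$. Also $\|\hat v-v\|_1\|W'\varepsilon\|_\infty=o_p(1)$. Therefore \eqref{expansion} gives
\begin{equation}\label{linear}
\rho'S(\tilde\gamma-\gamma)=\sum_{i,t}\xi_{i,t}+o_p(1).
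\end{equation}

\medskip\noindent\emph{Step 2: the denominator is the norm of the scores.}
By definition $\hat\sigma_\rho=\|(W\hat v)\circ\hat\varepsilon\|$. Since $\hat\varepsilon=\varepsilon-Wu$,
\[
(W\hat v)\circ\hat\varepsilon-\xi=(W(\hat v-v))\circ\varepsilon-(W\hat v)\circ(Wu).
\]
Each of the $NT$ entries of the first vector on the right is bounded by $U^2\|\hat v-v\|_1/\sqrt{NT}$. The triangle inequality thus yields
\[
\big|\hat\sigma_\rho-\|\xi\|\big|\le U^2\|\hat v-v\|_1+\Big(\frac{U\|\hat v_1\|_1}{\sqrt{NT}}+\frac{\|\rho_2\|_\infty}{\sqrt T}\Big)\|Wu\| .
\]
By \eqref{inputs1} and \eqref{inputs2}, the first term is $o_p(1)$ and the square of the second is
\[
O_p\Big(\frac{h_1gs\ell^4}{NT}+1\{h_2\ne0\}\frac{s\ell^3}{T}\Big).
\]
This is $o_p(1)$ by Assumption \ref{a5}(b) and (c). Only $\|Wu\|$ depends on $\gamma$, so
\begin{equation}\label{norm}
\sup_{\gamma\in\F}\big|\hat\sigma_\rho-\|\xi\|\big|=o_p(1).
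\end{equation}

\medskip\noindent\emph{Step 3: the norm of the scores concentrates.}
Write $\xi=a+b$, where
\[
a_{i,t}=\frac{z_{i,t}'v_1\,\varepsilon_{i,t}}{\sqrt{NT}},\qquad b_{i,t}=\frac{\rho_{2i}\,\varepsilon_{i,t}}{\sqrt T},
\]
and let $\xi_i,a_i,b_i\in\R^T$ be the parts belonging to individual $i$. Assumption \ref{a4}(a) gives $\|v\|\asymp1$. By Assumptions \ref{a3} and \ref{a5}(d), $\E\|b\|^2\lesssim1$, $\E\|a\|^2=v_1'\Sigma_1v_1\lesssim1$ and $v'\Sigma v\gtrsim1$. Hence, uniformly in $\rho$,
\begin{equation}\label{sigma}
\E\|\xi\|^2=v'\Sigma v=\sigma_\rho^2\asymp1 .
\end{equation}
Let $\bar a=\max_i\|a_i\|$. Then $\bar a^2\le\|v_1\|_1^2U^4/N$, so $\E\bar a^2\lesssim h_1g\ell^2/N\to0$.

The variables $R_i=\|\xi_i\|^2-\|b_i\|^2=a_i'(\xi_i+b_i)$ are independent, and $\sum_iR_i^2\le\bar a^2\|\xi+b\|^2$. By Proposition \ref{prop:sym} and the Cauchy--Schwarz inequality,
\[
\E\Big|\sum_i(R_i-\E R_i)\Big|\le2\,\E\big[\bar a\,\|\xi+b\|\big]\lesssim(\E\bar a^2)^{1/2}\to0 .
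\]
Independence over time, which is used only here, gives
\[
\var(\|b\|^2)=\frac1{T^2}\sum_{i\in H_2}\rho_{2i}^4\sum_{t}\var(\varepsilon_{i,t}^2)\lesssim\frac{1\{h_2\ne0\}}{T}\to0 .
\]
As $\|\xi\|^2=\sum_iR_i+\|b\|^2$, we conclude that
\begin{equation}\label{lln}
\|\xi\|^2=\sigma_\rho^2+o_p(1).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Equations \eqref{norm}--\eqref{lln} prove \eqref{varcons}. The $\xi_{i,t}$ are martingale differences, and
\[
\E\|\xi\|_\infty^2\le2\E\bar a^2+2\cdot1\{h_2\ne0\}\,\E U^2/T\to0
\]
by Assumption \ref{a5}(b). In view of \eqref{sigma} and \eqref{lln}, Proposition \ref{prop:mcleish} gives $\sigma_\rho^{-1}\sum_{i,t}\xi_{i,t}\xrightarrow{d}N(0,1)$. Together with \eqref{linear} and \eqref{varcons}, this proves \eqref{clt}.

Finally, let $h$ be fixed, and put $V=(\Theta\Sigma\Theta')_H$ and $\hat V=(\hat\Theta\hat\Sigma\hat\Theta')_H$. By \eqref{sigma}, the eigenvalues of $V$ are bounded away from zero and infinity. By \eqref{varcons} and polarization, $\hat V-V=o_p(1)$. For a fixed unit vector $d\in\R^h$, choose $\rho_H$ proportional to $V^{-1/2}d$. Then \eqref{clt} and \eqref{varcons} give
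\[
d'V^{-1/2}S_H(\tilde\gamma_H-\gamma_H)\xrightarrow{d}N(0,1).
\]
The Cram\'er--Wold device and $V^{1/2}\hat V^{-1}V^{1/2}\xrightarrow{p}I_h$ now yield \eqref{chi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:honest}}

\begin{proof}
Theorem \ref{thm:main} was proved for triangular arrays, so it applies along every sequence $\Prob_N\in\mathcal P_N$. Choose $\Prob_N$ to attain the supremum in \eqref{unif} up to $1/N$. Convergence in distribution to a continuous law is uniform in $x$, so \eqref{clt} gives \eqref{unif}. Taking $\rho=e_k$ gives \eqref{cover}. Along every such sequence, \eqref{varcons} and \eqref{sigma} show that $\sup_{\gamma\in\F}\hat\sigma_{e_k}$ is bounded by a fixed constant with probability tending to one. The length of $\mathcal I_k$ is a constant multiple of $\hat\sigma_{e_k}/S_{kk}$, which proves the last claim.
\end{proof}

\section{Appendix B}

\begin{proposition}[{\citealp[Theorem 2.1]{Rio}}]\label{prop:rio}
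If $d_1,\dots,d_n$ are martingale differences in $L_q$, $q\ge2$, then
\[
\Big\|\sum_kd_k\Big\|_{L_q}^2\le(q-1)\sum_k\|d_k\|_{L_q}^2 .
\]
\end{proposition}

\begin{proposition}[{\citealp[Theorem 2.3]{McL}}]\label{prop:mcleish}
Let $(X_{n,k})_{k\le k_n}$ be a martingale difference array. If $\max_k|X_{n,k}|$ is bounded in $L_2$ and tends to zero in probability, and $\sum_kX_{n,k}^2\xrightarrow{p}1$, then $\sum_kX_{n,k}\xrightarrow{d}N(0,1)$.
\end{proposition}

\begin{proposition}[Symmetrization]\label{prop:sym}
If $R_1,\dots,R_N$ are independent and integrable, then
\[
\E\Big|\sum_i(R_i-\E R_i)\Big|\le2\,\E\Big[\Big(\sum_iR_i^2\Big)^{1/2}\Big].
\]
\end{proposition}

\begin{proof}
Let $(R_i^*)$ be an independent copy of $(R_i)$, and let $(\epsilon_i)$ be independent random signs. By Jensen's inequality and symmetry, the left side is at most $\E|\sum_i\epsilon_i(R_i-R_i^*)|\le2\E|\sum_i\epsilon_iR_i|$. Apply the Cauchy--Schwarz inequality conditionally on $(R_i)$.
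\end{proof}

\end{document}
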